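\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\Ca}{\mathcal C}
\newcommand{\PN}{\mathbf P^N}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}[1]{\vert\!\vert\!\vert #1\vert\!\vert\!\vert}

\title{Exponentially stable McKean-Vlasov semigroups: Taylor expansions, log-Sobolev inequalities and sharp propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnaudon and Del Moral obtained second order Taylor expansions of McKean-Vlasov semigroups, with exponentially decaying remainders, under a spectral condition on the drift. We show that expansions of all orders hold with decay rate $\lambda$ if and only if the semigroup is exponentially stable in the Wasserstein distance $\WW_1$ at rate $\lambda$.

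Exponential stability is also necessary and sufficient for the particle system to contract $\WW_2$, and to satisfy a logarithmic Sobolev inequality, with constants independent of time and of the number $N$ of particles. It implies the optimal bound $k^2/N^2$ on the relative entropy of $k$ particles, uniformly in time. No convexity, smallness or gradient structure is assumed. For time homogeneous models on the torus, all these properties are equivalent to the existence of a globally attracting, linearly stable equilibrium.
\end{abstract}

\section{Introduction}

\subsection{Description of the models}

Let $E$ be $\RR^d$ or the flat torus $\TT^d$. Let $P_n(E)$ be the set of probability measures with a finite $n$-th moment, and $\WW_n$ the Wasserstein distance of order $n$. Throughout, $b_t(x,y)$ is a smooth function of $(x,y)\in E^2$ with values in $\RR^d$. It is continuous in $t$ together with its space derivatives, and each space derivative of order at least one is bounded uniformly in $t\ge0$. We write $b^{[1]}_t,b^{[2]}_t$ for the Jacobian matrices in $x$ and $y$, and $K$ for a bound on their operator norms.

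Set $b_t(x,\mu)=\int b_t(x,y)\mu(dy)$. For $\mu\in P_1(E)$, the McKean-Vlasov flow and its semigroup are defined by
\[
dX^\mu_{s,t}(x)=b_t\big(X^\mu_{s,t}(x),\phi_{s,t}(\mu)\big)\,dt+dW_t,\qquad X^\mu_{s,s}(x)=x,\qquad \phi_{s,t}(\mu)=\mu P^\mu_{s,t},
\]
where $P^\mu_{s,t}(x,\cdot)$ is the law of $X^\mu_{s,t}(x)$. For a fixed $\mu$, we call the Markov diffusion $X^\mu$ the frozen flow. The associated particle system $\xi_t\in E^N$ solves
\[
d\xi^j_t=b_t(\xi^j_t,m_t)\,dt+dW^j_t,\qquad m_t=m(\xi_t),\qquad m(x)=\frac1N\sum_{j=1}^N\delta_{x_j},
\]
with independent Brownian motions $W^j$. Its transition kernel is denoted by $\PN_{s,t}$.

\subsection{Statement of some main results}

The main theorem of Arnaudon and Del Moral \cite{AD} is a second order expansion of $\mu\mapsto\phi_{s,t}(\mu)$ with a remainder of size $e^{-\lambda(t-s)}\WW_2^3$. Let $A_t$ be the Jacobian matrix of $(x,y)\mapsto(b_t(x,y),b_t(y,x))$. Their hypothesis, on $\RR^d$, is
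\[
(H)\qquad (A_t)_{\rm sym}\le-\lambda_0I,\qquad (b^{[1]}_t)_{\rm sym}\le-\lambda_1I,\qquad \lambda_0>0,\qquad\lambda_{1,2}:=\lambda_1-\|b^{[2]}\|>0,
\]
and they obtain every rate $\lambda<\lambda_{1,2}$. Thus the drift must be contracting at every point, and this contraction must dominate the interaction.

We replace $(H)$ by the following condition: for some finite $c$,
\[
(S_\lambda)\qquad \WW_1(\phi_{s,t}(\mu),\phi_{s,t}(\nu))\le c\,e^{-\lambda(t-s)}\,\WW_1(\mu,\nu)\quad\text{for all $s\le t$ and $\mu,\nu\in P_1(E)$.}
\]
We say that $(S)$ holds if $(S_\lambda)$ holds for some $\lambda>0$. Our results are as follows.
\begin{itemize}
\item $(S_\lambda)$ is equivalent to Taylor expansions of all orders with decay rate exactly $\lambda$. The remainder at order $n$ is of size $e^{-\lambda(t-s)}\WW_1^{n+1}$ (theorem \ref{th-taylor}).
\item $(S)$, which concerns only the limiting equation, is equivalent to a $\WW_2$-contraction and to a log-Sobolev inequality for the particle system, uniformly in $N$ (theorem \ref{th-part}).
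\item $(S)$ implies uniform propagation of chaos at the optimal rate (theorem \ref{th-chaos}).
\item For time homogeneous models on the torus, $(S)$ reduces to global attraction and linear stability of an equilibrium (theorem \ref{th-torus}).
\end{itemize}

Section \ref{s2} contains the statements and a comparison with earlier work. Section \ref{s3} deals with ordinary diffusions, and section \ref{s4} with the expansions. Section \ref{s5} analyzes the tangent process of the particle system. Section \ref{s6} treats propagation of chaos and equilibria. A confinement lemma is proved in the appendix.

\subsection{Some basic notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the supremum norm and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. On the torus, functions are periodic, processes are lifted to Euclidean space, and $|x-y|$ is the geodesic distance; lifts of initial points are chosen to realize it.

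Let $\Ca$ be the space of smooth functions whose derivatives of order at least one are bounded. For $f\in\Ca$, a linear form $\sigma$ vanishing on constants, and an operator $D$, set
\[
\|f\|_{(n)}=\max_{1\le k\le n}\|\nabla^kf\|,\qquad \|\sigma\|_{(-n)}=\sup_{\|f\|_{(n)}\le1}\sigma(f),\qquad \op{D}=\sup_{\|\nabla f\|\le1}\|\nabla Df\|.
\]
In particular $\|\nu-\mu\|_{(-1)}=\WW_1(\mu,\nu)$. Relative entropy is denoted by $\Ent(\cdot|\cdot)$. A probability measure $\rho$ satisfies ${\rm LS}(c)$ if
\[
\Ent(f\rho\,|\,\rho)\le c\,\rho(|\nabla f|^2/f)
\]
for every density $f\in\Ca$ that is bounded and bounded away from zero. This implies the Poincar\'e inequality $\Var_\rho(f)\le2c\,\rho(|\nabla f|^2)$.

Constants $c,c_n,c_T,\dots$ may change from line to line. Unless stated otherwise, they depend only on $b$ and on their indices. When $s$ and $\mu$ are fixed, we write $\mu_u=\phi_{s,u}(\mu)$, $P_{u,t}=P^{\mu_u}_{u,t}$ and $L_u=\frac12\Delta+b_u(\cdot,\mu_u)\cdot\nabla$.

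\section{Statement of the main theorems}\label{s2}

\subsection{Taylor expansions with remainder}

In section \ref{s4} we construct symmetric $n$-linear maps $D^n_\mu\phi_{s,t}$ on signed measures with zero mass and a finite first moment. For $n=1,2$ they are the operators of \cite{AD}.

\begin{theo}\label{th-taylor}
Assume $(S_\lambda)$ with $\lambda>0$. For all $n\ge1$, $s\le t$, $\mu,\nu\in P_1(E)$ and $f\in\Ca$ we have
\begin{equation}\label{e-der}
\big|(\sigma_1\otimes\dots\otimes\sigma_n)D^n_\mu\phi_{s,t}(f)\big|\le c_n\,e^{-\lambda(t-s)}\,\|f\|_{(n)}\prod_{i=1}^n\|\sigma_i\|_{(-1)},
\end{equation}
\begin{equation}\label{e-rem}
\Big|\Big[\phi_{s,t}(\nu)-\phi_{s,t}(\mu)-\sum_{k=1}^n\frac1{k!}(\nu-\mu)^{\otimes k}D^k_\mu\phi_{s,t}\Big](f)\Big|\le c_n\,e^{-\lambda(t-s)}\,\|f\|_{(n+1)}\,\WW_1(\mu,\nu)^{n+1}.
\end{equation}
Conversely, \eqref{e-der} with $n=1$ implies $(S_\lambda)$. Without any stability assumption, both estimates hold for $t-s\le T$ with $c_{n,T}$ in place of $c_ne^{-\lambda(t-s)}$.
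\end{theo}

By the converse statement, neither the hypothesis nor the rate can be improved.

\subsection{Interacting diffusions}

\begin{theo}\label{th-part}
The following assertions are equivalent. In (b), (c) and (d), the constants $c,\gamma>0$ do not depend on $N\ge1$, on $s\le t$ or on $x,x'\in E^N$.
\begin{enumerate}
\item[(a)] Condition $(S)$ holds.
\item[(b)] $\WW_2\big(\PN_{s,t}(x,\cdot),\PN_{s,t}(x',\cdot)\big)\le c\,e^{-\gamma(t-s)}|x-x'|$.
\item[(c)] The measures $\PN_{s,t}(x,\cdot)$ satisfy ${\rm LS}(c)$.
\item[(d)] $\Var\big(\sum_jf_j(\xi^j_t)\,\big|\,\xi_s=x\big)\le c\sum_j\|\nabla f_j\|^2$ for all $f_1,\dots,f_N\in\Ca$.
\end{enumerate}
If they hold and $b$ does not depend on time, then the particle system has a unique invariant law $\pi^N$, and $\pi^N$ satisfies ${\rm LS}(c)$ for every $N$.
\end{theo}

When $b$ does not depend on time we write $\phi_t=\phi_{0,t}$ and consider two further conditions. The first one asks for a globally attracting and linearly stable equilibrium.
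\begin{itemize}
\item[$(G)$] There is $\pi\in P_2(E)$ with $\phi_t(\pi)=\pi$ for all $t$, such that $\WW_1(\phi_t(\mu),\pi)\to0$ for every $\mu\in P_2(E)$, and $\op{D_\pi\phi_t}\to0$ as $t\to\infty$.
\item[$(C)$] $E=\RR^d$ and, for some $\kappa>\kappa'\ge0$ and all $x,x',y$,
\[
(x-x')\cdot(b(x,y)-b(x',y))\le c-\kappa|x-x'|^2,\qquad |b(0,y)|\le c+\kappa'|y|.
\]
\end{itemize}
For example, $(C)$ holds for a confining potential that is uniformly convex outside a ball, combined with a bounded interaction of any size.

Suppose that the $\xi^j_0$ are independent with law $\mu_0$. Let $\mu_t=\phi_{0,t}(\mu_0)$, and let $\mu^{N,k}_t$ be the law of $(\xi^1_t,\dots,\xi^k_t)$.

\begin{theo}\label{th-chaos}
Assume either $(S)$, or both $(G)$ and $(C)$. If $\mu_0$ has moments of all orders, then for all $1\le k\le N$
\[
\sup_{t\ge0}\ \Ent\big(\mu^{N,k}_t\,\big|\,\mu_t^{\otimes k}\big)\le c\,\frac{k^2}{N^2}.
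\]
The relative entropy of the corresponding path laws on $[0,t]$ is at most $c\,t\,k^2/N^2$. The constant depends on $\mu_0$ only through bounds on its moments.
\end{theo}

The order $k^2/N^2$ is attained by linear drifts \cite{Lac}. On the torus the particle system always has a unique invariant law $\pi^N$ when $b$ does not depend on time, and we get a complete characterization.

\begin{theo}\label{th-torus}
Let $E=\TT^d$ and let $b$ be independent of time. The following are equivalent:
\begin{enumerate}
\item[(a)] condition $(S)$;
\item[(b)] condition $(G)$;
\item[(c)] the laws $\pi^N$ satisfy ${\rm LS}(c)$ with $c$ independent of $N$;
\item[(d)] $\Ent(\mu^{N,2}_t\,|\,\mu_t^{\otimes2})\le c/N^2$ for all $N\ge2$, $t\ge0$ and $\mu_0$.
\end{enumerate}
\end{theo}

\subsection{Comments on the regularity conditions}

The first inequality in $(H)$ is by itself sufficient for all the above conclusions on $\RR^d$ that rest on $(S)$.

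\begin{prop}\label{p-H}
Let $E=\RR^d$ and $(A_t)_{\rm sym}\le-\lambda_0I$ with $\lambda_0>0$. Then $(S_\lambda)$ holds for every $\lambda<\lambda_0$. It holds with $\lambda=\lambda_0$ if moreover $(b^{[1]}_t)_{\rm sym}\le-\lambda_1I$ for some $\lambda_1>\lambda_0$.
\end{prop}

Under $(H)$ one can always take $\lambda_0\ge\lambda_{1,2}$, so the rates of \cite{AD} are included. The proposition also covers $b(x,y)=-\nabla U(x)-\nabla V(x-y)$ with $\nabla^2U\ge\lambda_0I$ and $V$ even and convex, however large $\nabla^2V$ is. Weak interactions with a nonconvex confinement satisfy $(S)$ as well \cite{EGZ}. A spectral criterion for linear stability is given by Cormier \cite{Cor}.

Our results have two limitations. The constants in theorems \ref{th-part}--\ref{th-torus} are not sharp; in particular we do not identify $\gamma$. On $\RR^d$ we do not prove that $(G)$ and $(C)$ imply a uniform log-Sobolev inequality; we obtain it there only under $(S)$.

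\subsection{Comparisons with existing literature}

\emph{Expansions.} Derivatives of all orders on a finite horizon are studied in \cite{CST}. Delarue and Tse \cite{DT} prove a uniform weak error of order $1/N$ on the torus, under an assumption of the type $(G)$. Bernou and Duerinckx \cite{BD} obtain uniform expansions of all orders on the whole space, mainly for small interactions; see also \cite{BS}. Using Duhamel's formula to pass from the linearized equation to higher derivatives is common to \cite{AD,DT,BD}, and we do the same. Theorem \ref{th-taylor} adds the exact hypothesis, the exact rate and the $\WW_1$ remainder, for time dependent drifts.

\emph{Uniform contraction and log-Sobolev inequalities.} Contraction in $\WW_1$, uniformly in $N$, is known for weak interactions \cite{LWZ}. For gradient models, Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS} conjectured that the log-Sobolev constant of $\pi^N$ converges to its mean field counterpart. Building on \cite{BBD}, Monmarch\'e \cite{M26} recently proved the qualitative form of this conjecture for a class of energies whose nonconvex part depends on finitely many moments. These proofs use the Gibbs form of $\pi^N$. Theorems \ref{th-part} and \ref{th-torus} give such an equivalence, with dynamical hypotheses, for general smooth pair interactions, for which $\pi^N$ is not explicit. For a single diffusion that is not globally dissipative, $\WW_2$-contraction and log-Sobolev inequalities are obtained in \cite{M23,M26b,MW} under additional conditions such as a large diffusivity. Propositions \ref{p-grad} and \ref{p-ent} need only a variance bound.

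\emph{Sharp propagation of chaos.} The rate $k^2/N^2$ is due to Lacker \cite{Lac}. Lacker and Le Flem \cite{LL} made it uniform in time under a log-Sobolev inequality and a smallness condition. Arnese and Lacker \cite{AL} treat drifts that need not be pairwise, uniformly in time under a monotonicity assumption. As in \cite{Lac}, we start from the conditional drift of $k$ particles. We estimate it with a filtering equation instead of a hierarchy, and this removes the smallness condition.

\section{Some preliminary results}\label{s3}

In the next three subsections, $a_u$ is a $\Lambda$-Lipschitz vector field on $E^n$, with the same regularity as $b_u$. We denote by $Z_{s,t}(z)$ the flow of $dZ_u=a_u(Z_u)du+dB_u$ and by $Q_{s,t}$ its semigroup. Differentiating the flow gives
\begin{equation}\label{e-comm}
|\nabla Q_{s,t}f|\le e^{\Lambda(t-s)}Q_{s,t}|\nabla f|.
\end{equation}
For the frozen flow and its tensor powers we may take $\Lambda=K$, and for the particle system $\Lambda=2K$.

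\subsection{Coupling by change of measure}

We use the coupling of \cite{ATW}. For $u\in[s,s+1]$ set $Z_u=Z_{s,u}(z)$ and
\begin{equation}\label{e-shift}
Z'_u=Z_u+(s+1-u)(z'-z),\qquad\text{so that}\quad Z'_s=z',\quad Z'_{s+1}=Z_{s+1}.
\end{equation}
The process $Z'$ solves the equation of $Z$ with an extra drift bounded by $(\Lambda+1)|z-z'|$. By Girsanov's theorem it has the law of the diffusion started at $z'$ under a probability density $R$ such that
\begin{equation}\label{e-R}
\EE R^2\le\exp\big((\Lambda+1)^2|z-z'|^2\big).
\end{equation}
We record three consequences. First, $\EE(R\log R)\le\log\EE R^2$ gives
\begin{equation}\label{e-logH}
\Ent\big(Q_{s,s+1}(z',\cdot)\,|\,Q_{s,s+1}(z,\cdot)\big)\le(\Lambda+1)^2|z-z'|^2.
\end{equation}
Second, $\EE(R\wedge1)\ge1/(1+\EE R^2)$. Hence, if $|z-z'|\le r$, these two laws share a mass at least $\vartheta(r)>0$, where $\vartheta$ depends only on $\Lambda$. Third, differentiating at $z'=z$ in a unit direction $v$ gives Bismut's formula
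\begin{equation}\label{e-bis}
v\cdot\nabla Q_{s,s+1}g(z)=\EE[g(Z_{s+1})M],
\end{equation}
where $M$ is a stochastic integral with bracket at most $(\Lambda+1)^2$.

\subsection{Gradient estimates}

\begin{prop}\label{p-grad}
Suppose that
\begin{equation}\label{e-spread}
\inf_{o}\EE|Z_{s,t}(z)-o|^2\le V\qquad\text{for all $s\le t$ and all $z$.}
\end{equation}
There are $c,\gamma>0$, depending only on $\Lambda$ and $V$, such that for all $f\in\Ca$
\begin{equation}\label{e-grad}
|\nabla Q_{s,t}f|\le c\,e^{-\gamma(t-s)}\big(Q_{s,t}|\nabla f|^{3/2}\big)^{2/3}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a Harris type argument.} Let $|z-z'|\le1$. Let $\rho_u,\rho'_u$ be the laws of $Z_{s,u}(z)$ and $Z_{s,u}(z')$, and let $\alpha_u$ be the mass of $(\rho_u-\rho'_u)^+$, which is nonincreasing in $u$. For $u\ge s+1$ the two laws share a mass at least $\vartheta(1)$. With \eqref{e-spread}, this yields a point $o_u$ such that
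\[
\int|y-o_u|^2(\rho_u+\rho'_u)(dy)\le V'=V'(\Lambda,V).
\]
If $\alpha_u\ge\epsilon$, half of each of the measures $(\rho_u-\rho'_u)^\pm$ lies within distance $r=(2V'/\epsilon)^{1/2}$ of $o_u$. Then $\alpha_{u+1}\le(1-\vartheta(2r)/2)\alpha_u$. Therefore $\alpha_t\to0$ as $t-s\to\infty$, uniformly in $s,z,z'$.

For a $1$-Lipschitz $f$, the Cauchy-Schwarz inequality gives $|(\rho_t-\rho'_t)(f)|\le(2V'\alpha_t)^{1/2}$. So $g=Q_{s,t}f$ satisfies $|g(y)-g(o)|\le\epsilon_{t-s}(1+|y-o|)$ for all $y,o$, where $\epsilon_\tau\to0$ as $\tau\to\infty$. By \eqref{e-bis} and \eqref{e-spread}, $\op{Q_{s-1,t}}\le c\,\epsilon_{t-s}$. Since operator norms are submultiplicative, $\op{Q_{s,t}}\le ce^{-\gamma_0(t-s)}$ for some $\gamma_0>0$.

\emph{Step 2: interpolation.} Let $t\ge s+1$, $Z_u=Z_{s,u}(z)$ and $S=\EE[M|Z_t]$, with $M$ as in \eqref{e-bis}. Then $v\cdot\nabla Q_{s,t}f(z)=\EE[f(Z_t)S]$, $\EE S=0$ and $\|S\|_5\le c$. Step 1 and \eqref{e-bis} give
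\[
\|\nabla Q_{s,t}f\|\le\op{Q_{s,t-1}}\,\|\nabla Q_{t-1,t}f\|\le ce^{-\gamma_0(t-s)}\|f\|,
\]
so that $\|S\|_1\le ce^{-\gamma_0(t-s)}$. Using $\|S\|_3\le\|S\|_1^{1/6}\|S\|_5^{5/6}$ we get
\begin{equation}\label{e-score}
|\nabla Q_{s,t}f(z)|\le c\,e^{-\gamma_0(t-s)/6}\,\|f(Z_t)-\EE f(Z_t)\|_{3/2}.
\end{equation}

\emph{Step 3: iteration.} Set $g_u=Q_{u,t}f$ and $n(u)=\|\nabla g_u(Z_u)\|_{3/2}$. The process $g_u(Z_u)$ is a martingale with integrand $\nabla g_u(Z_u)$. For $r\in[u-1,u]$, \eqref{e-comm} bounds $|\nabla g_r(Z_r)|$ by $e^\Lambda$ times the conditional expectation of $|\nabla g_u(Z_u)|$ given the past at time $r$. The Burkholder-Davis-Gundy and Doob inequalities thus give
\[
\|g_u(Z_u)-g_{u-1}(Z_{u-1})\|_{3/2}\le c\,n(u).
\]
Let $T$ be an integer with $u+T\le t$. Apply \eqref{e-score} on $[u,u+T]$ at the point $Z_u$, and split the martingale increment into $T$ unit increments. This gives
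\[
n(u)\le c\,T\,e^{-\gamma_0T/6}\max_{1\le j\le T}n(u+j),
\]
with $c$ independent of $T$. Fix $T$ so that the prefactor is at most $1/2$. Starting from $u=s$, this inequality can be iterated at least $(t-s)/T-1$ times before $u>t-T$. For such $u$ we have $n(u)\le e^{\Lambda T}n(t)$, and \eqref{e-grad} follows.
\end{proof}

We will use Kuwada's duality \cite{Kuw}: if $|\nabla Q_{s,t}f|^2\le C^2Q_{s,t}|\nabla f|^2$ for all $f\in\Ca$, then $\WW_2(Q_{s,t}(z,\cdot),Q_{s,t}(z',\cdot))\le C|z-z'|$. (The hypothesis extends to Lipschitz functions by mollification, since $Q_{s,t}$ has a density for $t>s$.) By Jensen's inequality, this applies to \eqref{e-grad}.

\subsection{Entropy estimates}

\begin{prop}\label{p-ent}
Suppose that $\WW_2(Q_{s,t}(z,\cdot),Q_{s,t}(z',\cdot))\le c_0e^{-\gamma(t-s)}|z-z'|$ for all $s\le t$ and $z,z'$, with $\gamma>0$. The following holds with a constant $c$ depending only on $\Lambda,c_0,\gamma$.
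\begin{enumerate}
\item[(i)] If $dY_u=(a_u(Y_u)+h_u)du+dB_u$ with $h$ progressively measurable, and $\nu_u$ is the law of $Y_u$, then
\[
\Ent(\nu_t\,|\,\nu_sQ_{s,t})\le c\int_s^te^{-\gamma(t-u)}\,\EE|h_u|^2\,du.
\]
\item[(ii)] Every measure $Q_{s,t}(z,\cdot)$ satisfies ${\rm LS}(c)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Girsanov's theorem, the entropy of the path law of $Y$ relative to the diffusion with the same initial law is at most $\frac12\int\EE|h_u|^2du$. This settles the case $t-s\le1$.

Otherwise, let $t_j=(t-j)\vee s$ and $\eta_j^2=\int_{t_{j+1}}^{t_j}\EE|h_u|^2du$. Synchronous coupling gives $\WW_2(\nu_{t_j},\nu_{t_{j+1}}Q_{t_{j+1},t_j})\le e^\Lambda\eta_j$. By telescoping and the Cauchy-Schwarz inequality,
\[
w^2:=\WW_2(\nu_{t-1},\nu_sQ_{s,t-1})^2\le\Big(c\sum_{j\ge1}e^{-\gamma j}\eta_j\Big)^2\le c\sum_{j\ge1}e^{-\gamma j}\eta_j^2.
\]
Using an independent randomization, choose $Z$ with law $\nu_sQ_{s,t-1}$ and $\EE|Z-Y_{t-1}|^2=w^2$. On $[t-1,t]$, the process $Y_u+(t-u)(Z-Y_{t-1})$ goes from $Z$ to $Y_t$. It solves the same type of equation as $Y$, with an extra drift bounded by $|h_u|+(\Lambda+1)|Z-Y_{t-1}|$. Hence $\Ent(\nu_t|\nu_sQ_{s,t})\le\eta_0^2+(\Lambda+1)^2w^2$.

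(ii) We use F\"ollmer's drift, as in \cite{Leh}. Let $\rho=Q_{s,t}(z,\cdot)$ and let $f$ be an admissible density. Under the probability with density $f(Z_t)$, the process $Z$ is of the form considered in (i), with $h_u=\nabla\log Q_{u,t}f(Z_u)$. Under this probability, $\Ent(f\rho|\rho)=\frac12\int_s^t\EE|h_u|^2du$. Moreover, by \eqref{e-comm} and the Cauchy-Schwarz inequality,
\[
\EE|h_u|^2=Q_{s,u}\Big(\frac{|\nabla Q_{u,t}f|^2}{Q_{u,t}f}\Big)(z)\le e^{2\Lambda(t-u)}\rho(|\nabla f|^2/f).
\]
Splitting the integral in (i) at $(t-T)\vee s$ gives
\[
\Ent(f\rho|\rho)\le c\,Te^{2\Lambda T}\rho(|\nabla f|^2/f)+2c\,e^{-\gamma T}\Ent(f\rho|\rho).
\]
For $T$ large enough the last term is absorbed by the left hand side.
\end{proof}

\subsection{Particle estimates on a finite horizon}\label{s-fin}

Let $\xi_s=x$ be deterministic and $\mu=m(x)$. Let $\bar X^j_u$ be the frozen flow $X^\mu_{s,u}(x_j)$ driven by $W^j$. These processes are independent, and the average of their laws is $\mu_u$.

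\begin{lem}\label{l-fin}
For $u-s\le T$, $q\ge2$ and all $j$,
\[
\|\xi^j_u-\bar X^j_u\|_q+\|b^{[1]}_u(\xi^j_u,m_u)-b^{[1]}_u(\bar X^j_u,\mu_u)\|_q\le c_T\sqrt{q/N}.
\]
\end{lem}

\begin{proof}
Each $\bar X^k_u$ is within $e^{KT}\sup_{r\le u}|W^k_r-W^k_s|$ of a deterministic point. Let $\psi$ be $b_u$ or $b^{[1]}_u$. Given $W^j$, the difference $\psi(\bar X^j_u,m(\bar X_u))-\psi(\bar X^j_u,\mu_u)$ is an average of $N$ terms, and those with $k\ne j$ are independent, centered and uniformly sub-Gaussian. The term $k=j$ is unconditionally sub-Gaussian. So this difference has $L^q$ norm at most $c_T\sqrt{q/N}$. We conclude with Gronwall's lemma for $\max_j\|\xi^j_u-\bar X^j_u\|_q$.
\end{proof}

We also recall two classical facts \cite{Szn}. First, $\WW_1(\phi_{s,t}(\mu),\phi_{s,t}(\nu))\le e^{2K(t-s)}\WW_1(\mu,\nu)$. Second, for any $\mu\in P_1(E)$, as $N\to\infty$,
\begin{equation}\label{e-lln}
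\EE\,\WW_1(m_s,\mu)\to0\quad\Longrightarrow\quad\EE\,\WW_1(m_u,\phi_{s,u}(\mu))\to0\quad\text{for each $u\ge s$.}
\end{equation}

\section{Taylor expansions}\label{s4}

\subsection{The first order operator}

Fix $s$ and $\mu$, and set $G_ug(y)=\int\mu_u(dx)\,b_u(x,y)\cdot\nabla g(x)$. Then
\begin{equation}\label{e-G}
\|\nabla G_ug\|\le K\mu_u(|\nabla g|),\qquad\|G_ug\|_{(n)}\le c_n\,\mu_u(|\nabla g|).
\end{equation}
As in \cite{AD}, the operators $D_{u,t}=D_{\mu_u}\phi_{u,t}$ are the Dyson-Phillips solution of
\begin{equation}\label{e-volt}
D_{u,t}f=P_{u,t}f+\int_u^tP_{u,r}G_rD_{r,t}f\,dr.
\end{equation}
They form the evolution semigroup generated by $L_u+G_u$. In particular, $g_u=D_{u,t}f$ solves $\partial_ug_u+(L_u+G_u)g_u=0$.

\begin{lem}\label{l-D}
For $0<t-s\le T$, $n\ge1$ and $f\in\Ca$,
\begin{gather}
\|D_{s,t}f\|_{(n)}+\sqrt{t-s}\,\|D_{s,t}f\|_{(n+1)}\le c_{n,T}\|f\|_{(n)},\label{e-smooth}\\
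\|\nabla(D_{s,t}-P_{s,t})f\|\le c_T\,\mu_t(|\nabla f|),\label{e-DP}\\
\op{D_\nu\phi_{s,t}-D_\mu\phi_{s,t}}\le c_T\,\WW_1(\mu,\nu).\label{e-cont}
\end{gather}
\end{lem}

\begin{proof}
For $P_{s,t}$ the bound \eqref{e-smooth} is standard: differentiate the flow $n$ times and apply Bismut's formula once. It passes to $D_{s,t}$ by \eqref{e-G}, \eqref{e-volt} and Gronwall's lemma.

Next, integrate the gradient of \eqref{e-volt} against $\mu_u$. By \eqref{e-comm}, \eqref{e-G} and Gronwall's lemma, $\mu_u(|\nabla D_{u,t}f|)\le c_T\mu_t(|\nabla f|)$. Inserting this in \eqref{e-volt} gives \eqref{e-DP}.

Finally, let $\delta_u=\phi_{s,u}(\nu)-\mu_u$. The generators along the two trajectories differ by the operator
\[
g\mapsto\Big(y\mapsto\delta_u(b_u(y,\cdot))\cdot\nabla g(y)+\delta_u(b_u(\cdot,y)\cdot\nabla g)\Big).
\]
Duhamel's formula therefore gives, for all $s\le t$,
\begin{equation}\label{e-duh}
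\|\nabla(D_\nu\phi_{s,t}-D_\mu\phi_{s,t})f\|\le c\int_s^t\op{D_\nu\phi_{s,u}}\,\|\delta_u\|_{(-1)}\,\|D_{u,t}f\|_{(2)}\,du.
\end{equation}
Since $\|D_{u,t}f\|_{(2)}\le c_T(t-u)^{-1/2}\|\nabla f\|$, we obtain \eqref{e-cont}.
\end{proof}

\subsection{Proof of theorem \ref{th-taylor}}

For linear forms $\sigma,\tau$ vanishing on constants, define
\[
B_{u,t}(\sigma,\tau)(f)=\sigma(\beta_\tau\cdot\nabla D_{u,t}f),\qquad\beta_\tau(x)=\tau(b_u(x,\cdot)).
\]
For any $j\ge1$, the field $\beta_\tau$ and each of its derivatives are bounded by a constant times $\|\tau\|_{(-j)}$. Hence
\begin{equation}\label{e-B}
|B_{u,t}(\sigma,\tau)(f)|\le c_{i,j}\,\|\sigma\|_{(-i)}\,\|\tau\|_{(-j)}\,\|D_{u,t}f\|_{(i+1)}.
\end{equation}
Let $\nu_u=\phi_{s,u}(\nu)$, $\delta_u=\nu_u-\mu_u$, $g_u=D_{u,t}f$ and $F_u(x,y)=b_u(x,y)\cdot\nabla g_u(x)$. By It\^o's formula,
\[
\partial_u\nu_u(g_u)=(\nu_u\otimes\delta_u-\mu_u\otimes\nu_u)(F_u),\qquad\partial_u\mu_u(g_u)=-(\mu_u\otimes\mu_u)(F_u).
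\]
The difference of these expressions is $\delta_u^{\otimes2}(F_u)$. We recover the identity \cite[Lemma 5.2]{AD}:
\begin{equation}\label{e-key}
\delta_t=\delta_sD_{s,t}+\int_s^tB_{u,t}(\delta_u,\delta_u)\,du.
\end{equation}

\emph{First order.} For fixed $s,t,f$, the last term of \eqref{e-key} is $O(\WW_1(\mu,\nu)^2)$. Apply this to the measures $(1-\epsilon)\mu+\epsilon\delta_x$ and $(1-\epsilon)\mu+\epsilon\delta_y$, subtract, and let $\epsilon\to0$. We find that $\op{D_\mu\phi_{s,t}}$ is at most the $\WW_1$-Lipschitz constant of $\phi_{s,t}$. In the other direction, \eqref{e-key} gives
\begin{equation}\label{e-seg}
\phi_{s,t}(\nu)-\phi_{s,t}(\mu)=\int_0^1(\nu-\mu)D_{\mu+\epsilon(\nu-\mu)}\phi_{s,t}\,d\epsilon.
\end{equation}
So this Lipschitz constant equals $\sup_\mu\op{D_\mu\phi_{s,t}}$. In particular $(S_\lambda)$ is equivalent to \eqref{e-der} with $n=1$.

\emph{Higher orders.} Assume $(S_\lambda)$. Iterating \eqref{e-smooth} gives $\|D_{u,u+1}g\|_{(n)}\le c_n\|\nabla g\|$. Write $D_{u,t}=D_{u,u+1}D_{u+1,t}$ if $t\ge u+1$, and use \eqref{e-smooth} otherwise. This yields $\|D_{u,t}f\|_{(n)}\le c_ne^{-\lambda(t-u)}\|f\|_{(n)}$, and \eqref{e-B} becomes
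\begin{equation}\label{e-B2}
\|B_{u,t}(\sigma,\tau)\|_{(-i-1)}\le c_{i,j}\,e^{-\lambda(t-u)}\,\|\sigma\|_{(-i)}\,\|\tau\|_{(-j)}.
\end{equation}
Define $T^1_t(\sigma)=\sigma D_{s,t}$ and
\[
T^n_t(\sigma_1,\dots,\sigma_n)=\sum_{i=1}^{n-1}\int_s^tB_{u,t}\big(T^i_u(\sigma_1,\dots,\sigma_i),T^{n-i}_u(\sigma_{i+1},\dots,\sigma_n)\big)\,du.
\]
Let $D^n_\mu\phi_{s,t}$ be $n!$ times the symmetrization of $T^n_t$. Since
\begin{equation}\label{e-conv}
\int_s^te^{-\lambda(t-u)}e^{-2\lambda(u-s)}du\le\lambda^{-1}e^{-\lambda(t-s)},
\end{equation}
the estimate \eqref{e-der} follows from \eqref{e-B2} by induction on $n$.

Now set $\tau^k_t=T^k_t(\delta_s,\dots,\delta_s)$ and $r^n_t=\delta_t-\sum_{k\le n}\tau^k_t$, with $r^0_t=\delta_t$. By \eqref{e-key},
\[
r^n_t=\int_s^t\Big[B_{u,t}(r^{n-1}_u,\delta_u)+\sum_{i=1}^{n-1}B_{u,t}(\tau^i_u,r^{n-i}_u)\Big]du.
\]
The bound $\|r^n_t\|_{(-n-1)}\le c_ne^{-\lambda(t-s)}\WW_1(\mu,\nu)^{n+1}$ is $(S_\lambda)$ when $n=0$. It follows for every $n$ by induction, using \eqref{e-B2} and \eqref{e-conv}. This is \eqref{e-rem}. On a finite horizon the same inductions apply with \eqref{e-smooth} in place of the decay estimates.\qed

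\subsection{Proof of proposition \ref{p-H}}

The assumption gives $(b^{[1]}_t)_{\rm sym}\le-\lambda_1I$ for some $\lambda_1\ge\lambda_0$, so $\op{P_{s,t}}\le e^{-\lambda_1(t-s)}$. By \cite[Section 2.1]{AD}, it also implies that $\phi_{s,t}$ contracts $\WW_2$ by the factor $e^{-\lambda_0(t-s)}$.

Let $\mu\in P_2(E)$, $\|\nabla f\|\le1$ and $g=D_{u,t}f$. Apply the contraction to $\mu_u$ and to its image under $x\mapsto x+\epsilon\nabla g(x)$. Letting $\epsilon\to0$ in \eqref{e-key} gives $\mu_u(|\nabla g|^2)^{1/2}\le e^{-\lambda_0(t-u)}$. Then \eqref{e-G} and \eqref{e-volt} give
\[
\op{D_{s,t}}\le e^{-\lambda_1(t-s)}+K\int_s^te^{-\lambda_1(u-s)-\lambda_0(t-u)}du.
\]
This extends to $\mu\in P_1(E)$ by \eqref{e-cont}, and the proposition follows from \eqref{e-seg}.\qed

\subsection{The interpolation formula}

We will use the Alekseev-Gr\"obner formula \cite[Theorem 2.7]{AD}. For $f\in\Ca$ and $u\le t$,
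\begin{equation}\label{e-AG}
d\,\phi_{u,t}(m_u)(f)=\alpha_u\,du+\sum_{j=1}^NH^j_u\cdot dW^j_u,
\end{equation}
where
\[
H^j_u=\frac1N\nabla D_{m_u}\phi_{u,t}(f)(\xi^j_u),\qquad\alpha_u=\frac1{2N}\int m_u(dy)\,{\rm Tr}\big[\nabla_1\nabla_2D^2_{m_u}\phi_{u,t}(f)\big](y,y).
\]
This is a finite horizon identity, derived from It\^o's formula and the backward equation for $\phi_{u,t}$. Its derivation uses only the bounds on the derivatives of $b$, and not the signs in $(H)$. Applying \eqref{e-der} to difference quotients of Dirac masses, we get under $(S_\lambda)$
\begin{equation}\label{e-aH}
|\alpha_u|+|H^j_u|\le c\,e^{-\lambda(t-u)}\|f\|_{(2)}/N.
\end{equation}
Without $(S_\lambda)$, the bound is $c_T\|f\|_{(2)}/N$ for $t-u\le T$.

\section{Tangent processes}\label{s5}

This section proves theorem \ref{th-part}. Condition $(S)$ contains no explicit confinement assumption, so we first show that confinement follows from it. Let $\theta^\mu_{s,t}$ be the flow of the ordinary differential equation $\dot x=b_u(x,\mu_u)$.

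\begin{lem}\label{l-conf}
Assume $(S)$. For all $q\ge2$, $s\le t$, $y\in E$, $\mu\in P_1(E)$ and $j\le N$,
\[
\|X^\mu_{s,t}(y)-\theta^\mu_{s,t}(y)\|_q\le c_q,\qquad\|\xi^j_t-\theta^\mu_{s,t}(y)\|_q\le c_q\big(1+\|\xi^j_s-y\|_q+\|\WW_1(m_s,\mu)\|_q\big).
\]
\end{lem}

The proof is in the appendix. By the first estimate, all frozen flows satisfy \eqref{e-grad} with common constants $c$ and $\gamma$. We may assume $\gamma\le\lambda$. By the second estimate with $\mu=m(x)$ and $y=x_j$, the particle system satisfies \eqref{e-spread} with $V=cN$. Hence assertion (b) of theorem \ref{th-part} holds for each fixed $N$. It remains to make it uniform for large $N$.

\subsection{A dimension free gradient estimate}

\begin{prop}\label{p-main}
Assume $(S)$. There are $T$ and $N_0$ such that, for all $N\ge N_0$, $s\ge0$ and $F\in\Ca(E^N)$,
\[
|\nabla\PN_{s,s+T+1}F|^2\le\tfrac14\,\PN_{s,s+T+1}|\nabla F|^2.
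\]
\end{prop}

\begin{proof}
In this proof $c$ is independent of $T$. Set $t=s+T$ and $\Phi=\PN_{t,t+1}F$. For a unit vector $v\in(\RR^d)^N$ put
\[
\bar v=\frac1N\sum_k|v_k|\le N^{-1/2},\qquad w_j=|v_j|+\bar v,\qquad\text{so that}\quad\sum_jw_j^2\le4.
\]
The derivative $J$ of the particle flow in the direction $v$ solves, along the particle path,
\begin{equation}\label{e-J}
\dot J^j=b^{[1]}_u(\xi^j_u,m_u)J^j+\frac1N\sum_kb^{[2]}_u(\xi^j_u,\xi^k_u)J^k,\qquad\text{with initial value }v.
\end{equation}
Apply Gronwall's lemma first to $\frac1N\sum_k|J^k|$ and then to $|J^j|$. On a unit time interval we get $|J^j|\le cw_j$. In the same way, moving the path by at most $\delta$ changes $J^j$ by at most $c\delta w_j$.

\emph{Step 1: regularity of $\Phi$.} Let $\Gamma_j=\PN_{t,t+1}(|\nabla_jF|^2+|\nabla F|^2/N)$. We claim that
\begin{equation}\label{e-Phi}
|\nabla_j\Phi(z)|\le c\,\Gamma_j(z)^{1/2},\qquad|\nabla_j\Phi(z')-\nabla_j\Phi(z)|\le c\,|z-z'|\,e^{c|z-z'|^2}\,\Gamma_j(z)^{1/2}.
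\end{equation}
Start the system at $z$ at time $t$, and take $v$ supported on the $j$-th particle. Then $v\cdot\nabla\Phi(z)=\EE[\nabla F(\xi_{t+1})\cdot J_{t+1}]$, and
\[
\sum_kw_k|\nabla_kF|\le|\nabla_jF|+N^{-1/2}|\nabla F|.
\]
This gives the first bound. By \eqref{e-shift}, $v\cdot\nabla\Phi(z')=\EE[R\,\nabla F(\xi_{t+1})\cdot J'_{t+1}]$, where $J'$ solves \eqref{e-J} along the shifted path. Since $|R(J')^k-J^k|\le c(|R-1|+|z-z'|)w_k$, the second bound follows from \eqref{e-R} and the Cauchy-Schwarz inequality.

From now on $\xi_s=x$, $\mu=m(x)$, $\bar X^j$ is as in section \ref{s-fin}, and $v$ is any unit vector. We set
\[
g_j^2=\EE\,\Gamma_j(\xi_t),\qquad g^2=\sum_jg_j^2=2\,\PN_{s,t+1}|\nabla F|^2(x).
\]
We have to estimate $v\cdot\nabla\PN_{s,t+1}F(x)=\EE[\nabla\Phi(\xi_t)\cdot J_t]$.

\emph{Step 2: the mean field tangent process.} Let $\bar J$ solve the linear system
\[
\partial_u\bar J^j_u=b^{[1]}_u(\bar X^j_u,\mu_u)\bar J^j_u+\beta_u(\bar X^j_u),\qquad\beta_u(y)=\frac1N\sum_k\EE\big[b^{[2]}_u(y,\bar X^k_u)\bar J^k_u\big],\qquad\bar J_s=v.
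\]
Each $\bar J^j$ is a function of $W^j$ alone, and $|\bar J^j_u|\le c_Tw_j$. For a smooth time dependent $\varphi_u$, It\^o's formula gives
\begin{equation}\label{e-dual}
\partial_u\EE[\nabla\varphi_u(\bar X^j_u)\cdot\bar J^j_u]=\EE[\nabla(\partial_u+L_u)\varphi_u(\bar X^j_u)\cdot\bar J^j_u]+\EE[(\nabla\varphi_u\cdot\beta_u)(\bar X^j_u)].
\end{equation}
Take $\varphi_u=D_{u,r}f$ and average over $j$. The right hand side then vanishes, because
\[
\frac1N\sum_j\EE[\nabla G_u\varphi_u(\bar X^j_u)\cdot\bar J^j_u]=\mu_u(\nabla\varphi_u\cdot\beta_u).
\]
We obtain the duality formula (compare \cite[Theorem 4.8]{AD})
\[
\frac1N\sum_j\EE[\nabla f(\bar X^j_r)\cdot\bar J^j_r]=\frac1N\sum_jv_j\cdot\nabla D_{s,r}f(x_j).
\]
Choosing for $f$ the components of $b_r(y,\cdot)$ and using $(S_\lambda)$, we get $\|\beta_r\|\le c\,e^{-\lambda(r-s)}\bar v$.

Now take $\varphi_u=P_{u,t}f$ in \eqref{e-dual}, and use \eqref{e-grad} for the frozen flow. For every $f\in\Ca$ this gives
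\begin{equation}\label{e-one}
\big|\EE[\nabla f(\bar X^j_t)\cdot\bar J^j_t]\big|\le\epsilon_T\,w_j\,\|\nabla f(\bar X^j_t)\|_{3/2},\qquad\epsilon_T=c(1+T)e^{-\gamma T}.
\end{equation}

\emph{Step 3: comparison of $J$ and $\bar J$.} The process $\bar J$ solves \eqref{e-J} up to a residual whose $j$-th component is the sum of three terms:
\begin{gather*}
[b^{[1]}_u(\bar X^j_u,\mu_u)-b^{[1]}_u(\xi^j_u,m_u)]\bar J^j_u,\qquad\frac1N\sum_k[b^{[2]}_u(\bar X^j_u,\bar X^k_u)-b^{[2]}_u(\xi^j_u,\xi^k_u)]\bar J^k_u,\\
\beta_u(\bar X^j_u)-\frac1N\sum_kb^{[2]}_u(\bar X^j_u,\bar X^k_u)\bar J^k_u.
\end{gather*}
By lemma \ref{l-fin}, the first two have $L^2$ norms at most $c_Tw_j/\sqrt N$ and $c_T/N$. The third is an average of terms bounded by $c_Tw_k$. Given $W^j$, those with $k\ne j$ are independent and centered, so its $L^2$ norm is at most $c_T/N$. The matrix of the system \eqref{e-J} has operator norm at most $2K$. Therefore
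\begin{equation}\label{e-JJ}
\EE|J_t-\bar J_t|^2\le c_T/N.
\end{equation}

\emph{Step 4: leaving one noise out.} Run the particle system from $x$ with the noise $W^j$ switched off. By Gronwall's lemma, each particle $k\ne j$ moves by at most $c_TN^{-1}\sup_{u\le t}|W^j_u-W^j_s|$. Let $\eta^j\in E^N$ be the resulting configuration at time $t$, with its $j$-th coordinate replaced by $\bar X^j_t$. Together with lemma \ref{l-fin}, this shows that $\delta_j=|\eta^j-\xi_t|$ satisfies $\|\delta_j\|_q\le c_T\sqrt{q/N}$ for all $q\ge2$. For $N$ large enough depending on $T$, it follows that $\|\delta_je^{c\delta_j^2}\|_6\le c_T/\sqrt N$. By \eqref{e-Phi} and H\"older's inequality,
\begin{equation}\label{e-cav}
\|\nabla_j\Phi(\eta^j)-\nabla_j\Phi(\xi_t)\|_{3/2}\le c_T\,g_j/\sqrt N,\qquad\|\nabla_j\Phi(\xi_t)\|_2\le c\,g_j.
\end{equation}
The coordinates of $\eta^j$ other than the $j$-th are independent of $W^j$. We may thus condition on them and apply \eqref{e-one} to $\Phi$ as a function of its $j$-th variable:
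\[
\big|\EE[\nabla_j\Phi(\eta^j)\cdot\bar J^j_t]\big|\le\epsilon_Tw_j\|\nabla_j\Phi(\eta^j)\|_{3/2}\le\epsilon_T\,w_j\,(c+c_T/\sqrt N)\,g_j.
\]
By \eqref{e-JJ}, \eqref{e-cav} and the bound $\sum_jw_jg_j\le2g$,
\[
\Big|\EE[\nabla\Phi(\xi_t)\cdot J_t]-\sum_j\EE[\nabla_j\Phi(\eta^j)\cdot\bar J^j_t]\Big|\le c_T\,g/\sqrt N.
\]
Altogether, $|v\cdot\nabla\PN_{s,t+1}F(x)|\le(c\,\epsilon_T+c_T/\sqrt N)\,g$. We choose $T$ large, and then $N_0$ large.
\end{proof}

\subsection{From variance bounds to stability}

For $f\in\Ca$ define
\[
v^\mu_{s,t}(f)=\int_s^t\mu_u(|\nabla D_{u,t}f|^2)\,du.
\]

\begin{lem}\label{l-var}
If $\EE\,\WW_1(m_s,\mu)\to0$ as $N\to\infty$, then $N\,\EE\Var(m_t(f)\,|\,\xi_s)\to v^\mu_{s,t}(f)$.
\end{lem}

\begin{proof}
By \eqref{e-AG}, the difference $m_t(f)-\phi_{s,t}(m_s)(f)$ is a martingale increment plus a term bounded by $c_T\|f\|_{(2)}/N$. The second moment of the martingale increment, multiplied by $N$, is
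\[
\int_s^t\EE\,m_u\big(|\nabla D_{m_u}\phi_{u,t}(f)|^2\big)du.
\]
This converges to $v^\mu_{s,t}(f)$ by \eqref{e-smooth}, \eqref{e-cont} and \eqref{e-lln}.
\end{proof}

The next lemma is a version of Datko's argument \cite{Dat}.

\begin{lem}\label{l-datko}
Fix a trajectory $(\mu_u)_{u\ge s_0}$ and constants $c_0,\gamma>0$. Suppose that, for $s_0\le s\le t$ and $f\in\Ca$,
\[
\op{P_{s,t}}\le c_0e^{-\gamma(t-s)}\qquad\text{and}\qquad v^{\mu_s}_{s,t}(f)\le c_0\|\nabla f\|^2.
\]
Then $\op{D_{s,t}}\le ce^{-\lambda(t-s)}$, with $c,\lambda>0$ depending only on $K,c_0,\gamma$.
\end{lem}

\begin{proof}
Let $\|\nabla f\|\le1$ and $n(u)=\|\nabla D_{u,t}f\|$. By \eqref{e-G} and \eqref{e-volt},
\[
n(u)\le c_0e^{-\gamma(t-u)}+c_0K\int_u^te^{-\gamma(r-u)}\mu_r(|\nabla D_{r,t}f|)\,dr.
\]
The Cauchy-Schwarz and Young inequalities give $\sup_un(u)\le c$ and $\int_s^tn(u)^2du\le c$. The first bound holds for all $f$ and $t$, so $\op{D_{s,u}}\le c$ and $n(s)\le c\,n(u)$ for $u\in[s,t]$. The second bound then gives $(t-s)\op{D_{s,t}}^2\le c$. Exponential decay follows by submultiplicativity.
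\end{proof}

\subsection{Proof of theorem \ref{th-part}}

(a)$\Rightarrow$(b). For $N\ge N_0$, iterate proposition \ref{p-main}, use \eqref{e-comm} on the remaining time interval, and apply Kuwada's duality. The finitely many $N<N_0$ were treated after lemma \ref{l-conf}.

(b)$\Rightarrow$(c) is proposition \ref{p-ent}(ii), and (c)$\Rightarrow$(d) is the Poincar\'e inequality.

(d)$\Rightarrow$(a). Given $\mu$ and $y$, choose initial configurations $x^N$ with $x^N_1=y$ and $m(x^N)\to\mu$ in $\WW_1$. By lemma \ref{l-fin}, $\xi^1_t$ converges in $L^2$ to $X^\mu_{s,t}(y)$. On $\RR^d$, apply (d) with $f_1$ a coordinate function and $f_j=0$ for $j>1$. This shows that all frozen flows satisfy \eqref{e-spread} with a common $V$. On the torus this is automatic. Proposition \ref{p-grad} gives $\op{P^\mu_{s,t}}\le c\,e^{-\gamma(t-s)}$ uniformly in $\mu$.

Next, (d) with $f_j=f/N$ and lemma \ref{l-var} give $v^\mu_{s,t}(f)\le c\|\nabla f\|^2$. Lemma \ref{l-datko} and \eqref{e-seg} now yield $(S)$.

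Finally, if $b$ does not depend on time, (b) implies that all the laws $\PN_{0,t}(x,\cdot)$ converge in $\WW_2$ to the same invariant law $\pi^N$. The inequality ${\rm LS}(c)$ passes to the limit.\qed

\section{Propagation of chaos and equilibria}\label{s6}

\subsection{Proof of theorem \ref{th-chaos} under $(S)$}\label{s-chaos}

Here constants may depend on the moments of $\mu_0$. Let $\mathcal G_u$ be the filtration generated by $\xi^1,\dots,\xi^k$, and let a hat denote conditional expectation given $\mathcal G_u$. Set
\[
Z_u(y)=(m_u-\mu_u)(b_u(y,\cdot)),\qquad h^i_u=Z_u(\xi^i_u).
\]
For $i\le k$ we have
\begin{equation}\label{e-inn}
d\xi^i_u=\big(b_u(\xi^i_u,\mu_u)+\widehat h^i_u\big)du+dI^i_u,
\end{equation}
where the innovations $I^1,\dots,I^k$ are independent $\mathcal G_u$-Brownian motions. We will prove that
\begin{equation}\label{e-goal}
\sup_{u\ge0}\EE|\widehat h^i_u|^2\le c\,k/N^2.
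\end{equation}
The bound on path laws then follows from Girsanov's theorem. By lemma \ref{l-conf} and proposition \ref{p-grad}, the frozen flow contracts $\WW_2$ exponentially fast. So does its $k$-th tensor power, with the same constants. The bound on $\mu^{N,k}_t$ thus follows from proposition \ref{p-ent}(i) applied to \eqref{e-inn}.

Fix $t$ and $f$ with $\|f\|_{(2)}\le1$, and set $Y_u=\phi_{u,t}(m_u)(f)-\mu_t(f)$. Then $Y_t=(m_t-\mu_t)(f)$.

\emph{Step 1: the initial term.} By $(S_\lambda)$, resampling one initial particle changes $Y_0$ by at most $c_qe^{-\lambda t}/N$ in $L^q$. Burkholder's inequality for the martingale $\EE[Y_0|\xi^1_0,\dots,\xi^j_0]$ gives
\[
\|Y_0-\EE Y_0\|_q\le c_qe^{-\lambda t}/\sqrt N,\qquad\|\widehat Y_0-\EE Y_0\|_q\le c_qe^{-\lambda t}\sqrt k/N.
\]
For the mean we argue as in \cite{CST}. Let $\mu^\epsilon=\mu_0+\epsilon(m_0-\mu_0)$. By \eqref{e-seg} and exchangeability,
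\[
\EE Y_0=\int_0^1\EE\big[(\delta_{\xi^1_0}-\mu_0)D_{\mu^\epsilon}\phi_{0,t}(f)\big]d\epsilon.
\]
If $\xi^1_0$ is replaced by an independent copy inside $\mu^\epsilon$, the expectation vanishes. By \eqref{e-duh} and \eqref{e-conv}, this replacement costs at most $ce^{-\lambda t}/N$. Hence $|\EE Y_0|\le ce^{-\lambda t}/N$.

Combining these bounds with \eqref{e-AG} and \eqref{e-aH}, we obtain for all $q\ge2$ and $u\le t$
\begin{equation}\label{e-Y}
\|Y_u\|_q\le c_q\,e^{-\lambda(t-u)}/\sqrt N.
\end{equation}

\emph{Step 2: evaluation at a particle.} For any smooth random field $U$ on $E$ and any $q>d\vee2$,
\begin{equation}\label{e-eval}
\|U(\xi^i_t)\|_{q/2}\le c_q\sup_y\big(\|U(y)\|_q+\|\nabla U(y)\|_q\big).
\end{equation}
To see this, cover $E$ by unit cubes $\Delta$. By Morrey's inequality, $\|\sup_\Delta|U|\|_q$ is bounded by the right hand side of \eqref{e-eval}. Moreover,
\[
\EE|U(\xi^i_t)|^{q/2}\le\sum_\Delta\mathbb P(\xi^i_t\in\Delta)^{1/2}\,\big(\EE\sup_\Delta|U|^q\big)^{1/2}.
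\]
By lemma \ref{l-conf}, all moments of $\xi^i_t$ about a deterministic point are bounded uniformly in $N$ and $t$. So $\sum_\Delta\mathbb P(\xi^i_t\in\Delta)^{1/2}\le c$, which proves \eqref{e-eval}.

Apply \eqref{e-Y} with $u=t$ to the components of $b_t(y,\cdot)$ and $b^{[1]}_t(y,\cdot)$. Then \eqref{e-eval} with $U=Z_t$ gives
\begin{equation}\label{e-h}
\sup_{t\ge0}\|h^i_t\|_q\le c_q/\sqrt N\qquad\text{for all }q.
\end{equation}

\emph{Step 3: filtering.} We apply the Fujisaki-Kallianpur-Kunita equation \cite[Chapter 8]{LS} to the square integrable semimartingale \eqref{e-AG} and the observations $\xi^1,\dots,\xi^k$. It reads
\[
d\widehat Y_u=\widehat\alpha_u\,du+\sum_{i\le k}\Big(\widehat H^i_u+\EE[Y_uh^i_u\,|\,\mathcal G_u]-\widehat Y_u\widehat h^i_u\Big)\cdot dI^i_u.
\]
By \eqref{e-aH}, \eqref{e-Y} and \eqref{e-h}, the drift and each of the $k$ integrands have $L^q$ norm at most $c_qe^{-\lambda(t-u)}/N$. The Burkholder-Davis-Gundy inequality and step 1 give
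\[
\big\|\EE[(m_t-\mu_t)(f)\,|\,\mathcal G_t]\big\|_q\le c_q\sqrt k/N.
\]
Apply this to the components of $b_t(y,\cdot)$ and $b^{[1]}_t(y,\cdot)$. Since $\widehat h^i_t=\widehat Z_t(\xi^i_t)$, the inequality \eqref{e-eval} with $U=\widehat Z_t$ yields \eqref{e-goal}.\qed

\subsection{Linearly stable equilibria}

\begin{lem}\label{l-comp}
Assume $(G)$. There is $\lambda>0$ such that, for every $\WW_1$-compact set $\mathcal K\subset P_2(E)$, we have $\op{D_\mu\phi_t}\le c_{\mathcal K}e^{-\lambda t}$ for all $\mu\in\mathcal K$ and $t\ge0$.
\end{lem}

\begin{proof}
Choose $T$ with $\op{D_\pi\phi_T}\le1/4$. By \eqref{e-cont}, $\op{D_\mu\phi_T}\le1/2$ on an open $\WW_1$-ball $\mathcal B$ centered at $\pi$. This ball is convex, so \eqref{e-seg} shows that $\phi_T$ maps it into itself. The open sets $\phi_{nT}^{-1}(\mathcal B)$ increase with $n$ and cover $\mathcal K$. Hence one of them contains $\mathcal K$. The semigroup property gives the result with $\lambda=T^{-1}\log2$.
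\end{proof}

\begin{proof}[Proof of theorem \ref{th-chaos} under $(G)$ and $(C)$]
The first inequality in $(C)$ and It\^o's formula give
\[
\EE|X^\mu_{s,t}(y)-\theta^\mu_{s,t}(y)|^2\le c,
\]
so the frozen flows satisfy \eqref{e-spread}. Also, $(C)$ implies $x\cdot b(x,y)\le c-\kappa|x|^2+|x|(c+\kappa'|y|)$. Set $\omega(\mu)=1+\mu(|\cdot|^2)$. By It\^o's formula, H\"older's inequality and exchangeability,
\[
\sup_{N,t}\|\xi^1_t\|_q\le c_q\qquad\text{and}\qquad\omega(\phi_t(\mu))\le c_0+e^{-\gamma t}\omega(\mu)\quad\text{for some $c_0,\gamma>0$}.
\]
At time $\gamma^{-1}\log\omega(\mu)$, the trajectory started at $\mu$ lies in the $\WW_1$-compact set $\{\omega\le c_0+1\}$. Use the bound $\op{D_\mu\phi_t}\le e^{2Kt}$ before this time and lemma \ref{l-comp} after it. With $p=(2K+\lambda)/\gamma$ we get
\[
\op{D_\mu\phi_t}\le c\,\omega(\mu)^p\,e^{-\lambda t}.
\]
By \eqref{e-seg}, $(S_\lambda)$ holds with the extra factor $(\omega(\mu)\vee\omega(\nu))^p$. Since $\omega(\phi_t(\mu))\le c\,\omega(\mu)$, the bounds on the right hand side of \eqref{e-duh} and on $D^2_\mu\phi_t$ also hold, with an extra factor polynomial in $\omega(\mu)$ and $\omega(\nu)$.

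All moments of $\omega(m_u)$ and $\omega(\mu^\epsilon)$ are bounded uniformly in $N$, $u$ and $\epsilon$. By H\"older's inequality, \eqref{e-aH} and the estimates of step 1 therefore remain valid in every $L^q$. Section \ref{s-chaos} uses only these $L^q$ bounds, the moments of $\xi^i_t$, and \eqref{e-spread} for the frozen flow. So its proof applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-torus}]
Banach's fixed point theorem and theorem \ref{th-taylor} give (a)$\Rightarrow$(b). Since $P_1(\TT^d)$ is compact, lemma \ref{l-comp} gives (b)$\Rightarrow$(a). Theorems \ref{th-part} and \ref{th-chaos} give (a)$\Rightarrow$(c) and (a)$\Rightarrow$(d). For the two remaining implications, note that proposition \ref{p-grad} applies to all frozen flows on the torus.

(d)$\Rightarrow$(a). Expanding the square and using Pinsker's inequality gives $\EE|(m_t-\mu_t)(f)|^2\le c\|\nabla f\|^2/N$. By lemma \ref{l-var}, $v^\mu_{0,t}(f)\le c\|\nabla f\|^2$ for all $\mu$ and $t$. Lemma \ref{l-datko} gives $(S)$.

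(c)$\Rightarrow$(b). By \eqref{e-logH} and the convexity of entropy, $\Ent(\PN_{0,1}(x,\cdot)|\pi^N)\le cN$ for all $x$. The inequality ${\rm LS}(c)$ implies exponential decay of this entropy in time. It also implies Talagrand's inequality $\WW_2(\cdot,\pi^N)^2\le c\Ent(\cdot|\pi^N)$ \cite{OV}. Hence, for some $\gamma>0$,
\[
\WW_2(\PN_{0,t}(x,\cdot),\pi^N)\le c\sqrt N\,e^{-\gamma t}\qquad(t\ge1).
\]
Let $\zeta^N$ have law $\pi^N$, and choose $x^N$ with $m(x^N)\to\mu$. By \eqref{e-lln},
\[
\limsup_{N\to\infty}\EE\,\WW_1(m(\zeta^N),\phi_t(\mu))\le ce^{-\gamma t}\qquad\text{for every }\mu.
\]
It follows that $\WW_1(\phi_t(\mu),\phi_t(\nu))\le2ce^{-\gamma t}$ for all $\mu,\nu$. So all trajectories converge to a single equilibrium $\pi$, and $\EE\,\WW_1(m(\zeta^N),\pi)\to0$.

Now start the particle system from $\zeta^N$. By stationarity and the Poincar\'e inequality, $N\Var(m_t(f))\le c\|\nabla f\|^2$. Lemma \ref{l-var} gives $v^\pi_{0,t}(f)\le c\|\nabla f\|^2$. Lemma \ref{l-datko}, applied to the constant trajectory $\pi$, shows that $\op{D_\pi\phi_t}\to0$.
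\end{proof}

\section*{Appendix}

\subsection*{Proof of lemma \ref{l-conf}}

The lemma is trivial on the torus, so let $E=\RR^d$. Choose $T$ such that $\op{D_\mu\phi_{s,s+T}}\le1/8$ for all $s$ and $\mu$. Put $t=s+T$ and $\theta=\theta^\mu_{s,t}$. We first show that, uniformly in $s$ and $\mu$,
\begin{equation}\label{e-large}
|\theta(x)-\theta(y)|\le\tfrac12|x-y|+c.\tag{A.1}
\end{equation}
By \eqref{e-DP} and Gronwall's lemma, there is $c_1$ such that every $1$-Lipschitz $f\in\Ca$ satisfies
\[
\|\nabla P_{s,t}f\|\le\tfrac18+c_1\,\mu_t(|\nabla f|),\qquad\|P_{s,t}f-f\circ\theta\|\le c_1.
\]
Fix an integer $n\ge8c_1$. Write $\theta(y)-\theta(x)=\ell e$ with $|e|=1$ and $\ell>0$. Divide the interval from $e\cdot\theta(x)$ to $e\cdot\theta(y)$ into $2n$ open intervals $I_k$ of length $\ell/(2n)$. Follow $e\cdot\theta$ along the segment $[x,y]$. The first points at which it reaches the endpoints of the $I_k$ divide the segment into nonoverlapping pieces $[x_k,y_k]$.

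At least $n$ of the slabs $\{z:e\cdot z\in I_k\}$ have $\mu_t$-mass at most $1/n$. For each of them, let $f_k(z)=\chi_k(e\cdot z)$. Here $\chi_k$ is smooth, $0\le\chi_k'\le1$, $\chi_k'$ is supported in $I_k$, and $\int\chi_k'\ge\ell/(2n)-1$. Then $\|\nabla P_{s,t}f_k\|\le1/4$, and therefore
\[
\frac\ell{2n}-1-2c_1\le P_{s,t}f_k(y_k)-P_{s,t}f_k(x_k)\le\tfrac14|x_k-y_k|.
\]
Summing over $n$ such indices gives \eqref{e-large}.

Now let $U$ solve $dU_u=(b_u(U_u,\mu_u)+h_u)du+dW_u$, and set $e_u=\|U_u-\theta^\mu_{s,u}(y)\|_q$. On $[u,u+T]$, compare $U$ with the deterministic flow started at $U_u$ and use \eqref{e-large}. This gives
\[
e_{u+T}\le\tfrac12e_u+c_q+c\sup_{r\ge s}\|h_r\|_q.
\]
Iterating, and using Gronwall's lemma at intermediate times, we get
\[
\sup_{u\ge s}e_u\le c_q\Big(1+e_s+\sup_{r\ge s}\|h_r\|_q\Big).
\]
With $h=0$ this is the first assertion. For $U=\xi^j$ we have $|h_r|\le K\WW_1(m_r,\mu_r)$, so it remains to bound this distance.

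Let $u\le r\le u+1$. Condition on $\xi_u$, and let $\bar X^k$ be the frozen processes of section \ref{s-fin} started at time $u$. Then
\[
\WW_1(m_r,\phi_{u,r}(m_u))\le\frac1N\sum_k\Big(|\xi^k_r-\bar X^k_r|+|\bar X^k_r-\EE\bar X^k_r|+\EE|\bar X^k_r-\EE\bar X^k_r|\Big),
\]
where the expectations are conditional on $\xi_u$. By lemma \ref{l-fin}, the right hand side has $L^q$ norm at most $c_q$. Telescoping over unit time intervals and using $(S)$ gives
\[
\sup_{r\ge s}\|\WW_1(m_r,\mu_r)\|_q\le c_q\big(1+\|\WW_1(m_s,\mu)\|_q\big).
\]
This proves the second assertion.\qed

\end{document}
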